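\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\bar}{\overline}

\begin{document}

\title[A short proof of the existence of correctors]{A short proof of the existence
of correctors for viscous Hamilton-Jacobi equations in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\noindent Cardaliaguet and Souganidis showed that, if a possibly degenerate viscous
Hamilton-Jacobi equation homogenizes in probability in a stationary ergodic medium, then
it has a corrector at each extreme point of the convex hull of a sublevel set of the
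effective Hamiltonian. We give a short proof of this theorem. It requires no enlargement
of the probability space, and all the asymptotic slopes which appear in it are
deterministic.

\section*{R\'esum\'e}
\noindent Cardaliaguet et Souganidis ont montr\'e que, si une \'equation de
Hamilton-Jacobi visqueuse, \'eventuellement d\'eg\'en\'er\'ee, s'homog\'en\'eise en
probabilit\'e dans un milieu stationnaire ergodique, elle admet un correcteur en tout
point extr\'emal de l'enveloppe convexe d'un sous-niveau du hamiltonien effectif. Nous en
donnons une preuve courte, sans extension de l'espace de probabilit\'e, o\`u toutes les
pentes asymptotiques sont d\'eterministes.

\section{Introduction}

This note concerns the cell problem in the homogenization of
\begin{equation}\label{eq:hj}
u^\ep_t-\ep\tr\Big(A\Big(Du^\ep,\frac x\ep,\omega\Big)D^2u^\ep\Big)
+H\Big(Du^\ep,\frac x\ep,\omega\Big)=0\quad\text{in }\ \R^d\times(0,\infty),
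\end{equation}
where the matrix $A\geq0$ and the Hamiltonian $H$ are stationary ergodic and $H$ need not
be convex. Given $p\in\R^d$, $c\in\R$ and an environment $\omega$, a \emph{corrector for
$(p,c)$} is a Lipschitz continuous solution of
\begin{equation}\label{eq:cell}
-\tr\big(A(D\chi+p,x,\omega)D^2\chi\big)+H(D\chi+p,x,\omega)=c\quad\text{in }\ \R^d
\end{equation}
such that $\chi(x)=o(|x|)$ as $|x|\to\infty$.
\smallskip

The growth condition is the difficult requirement, and Lions and Souganidis~\cite{LS1}
showed that it cannot always be met. Cardaliaguet and Souganidis~\cite{CS} proved that it
can be met, with $c=\bar H(p)$, if \eqref{eq:hj} homogenizes in probability with effective
Hamiltonian $\bar H$ and $p$ is an extreme point of the convex hull of
$\{\bar H\leq\bar H(p)\}$. Davini and Kosygina~\cite{DK} later used this result to
homogenize a class of nonconvex equations.
\smallskip

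To our knowledge, the proof in \cite{CS} is the only one available in this generality. It
adapts the construction of Busemann functions by Damron and Hanson~\cite{DH}; see
Groathouse, Janjigian and Rassoul-Agha~\cite{GJR} for the history of that method and for
extensions. One passes to the limit in the joint law of the environment, the approximate
corrector and the approximate constant, and checks that the limit is invariant and carried
by solutions. The limit need not be ergodic, so the growth rates of these solutions along
rays are random. A form of the ergodic theorem which is uniform in the base point then
shows that they depend linearly on the direction. For some planar percolation models the
enlarged space can be removed by means of the coalescence of geodesics; see Janjigian,
Rassoul-Agha and Sepp\"al\"ainen~\cite{JRS} and the references therein.
\smallskip

Here we take limits in the equation for each fixed $\omega$, where only the stability of
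viscosity solutions is needed. This produces a compact set $X(\omega)$ of solutions of
\eqref{eq:cell}. To find a sublinear one, we consider all the translation invariant laws
$\nu$ on Lipschitz functions which satisfy
\[
\int f\,d\nu\leq\E\Big[\max_{X(\omega)}f\Big]\quad\text{for every continuous $f$.}
\]
They form a compact convex set, which by Fatou's lemma contains a law of mean slope zero.
The main observation, proved by one averaging step, is that the extreme points of this set
are ergodic. Their slopes are thus deterministic, and the inequality forces $X(\omega)$ to
contain, almost surely, a function with any given one of these slopes. Neither the joint
law nor the random slope of \cite{CS} has to be constructed.
\smallskip

We keep from \cite{CS,DH} the use of weak limits and of Birkhoff's theorem, and from
\cite{CS} the space of Lipschitz functions and the final appeal to the extremality of $p$.
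The inequality above is a functional form of Artstein's condition~\cite{A} for $\nu$ to be
the law of a selection of a random set, although his theorem is not needed. Realizing
extreme mean vectors by ergodic measures is classical for rotation sets; see Misiurewicz
and Ziemian~\cite{MZ}. Our main observation is an analogue of the familiar fact that
extreme joinings of ergodic systems are ergodic.

\section{The assumptions and the main result}

The setting is that of \cite{CS}. The group $\R^d$ acts measurably on a Polish probability
space $(\Omega,\mathcal F,\P)$ by measure preserving maps $\tau_x$, and the action is
ergodic. The nonnegative symmetric matrix $A(p,x,\omega)$, defined for $p\neq0$, and the
Hamiltonian $H(p,x,\omega)$ are continuous and satisfy
\[
(A,H)(p,x,\tau_z\omega)=(A,H)(p,x+z,\omega).
\]
All solutions are viscosity solutions \cite{CIL}.
\smallskip

{\bf Assumption $({\bf H})$:} For all $p\in\R^d$ and $\delta>0$, the comparison principle
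holds for
\begin{equation}\label{eq:delta}
\delta v^{\delta,p}-\tr\big(A(Dv^{\delta,p}+p,x,\omega)D^2v^{\delta,p}\big)
+H(Dv^{\delta,p}+p,x,\omega)=0\quad\text{in }\ \R^d,
\end{equation}
and there are constants $C_R$ such that its unique solution satisfies
\[
\|\delta v^{\delta,p}\|_\infty+\|Dv^{\delta,p}\|_\infty\leq C_R\quad\text{when }|p|\leq R.
\]

As in \cite{CS}, the structure conditions behind the comparison principle are left
unspecified, and the principle enters through two standard consequences. The first is that
$v^{\delta,p}$ is stationary. The second is that a corrector determines its constant: for
$q\in\R^d$ and $c\in\R$,
\begin{equation}\label{eq:constant}
\text{if a corrector for $(q,c)$ exists a.s., then }\
\lim_{\delta\to0}\delta v^{\delta,q}(0,\omega)=-c\ \text{ a.s.}
\end{equation}
This is the fact quoted from \cite[Proposition 1.2]{LS1} in \cite[Section 2]{CS} and used
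throughout that paper. It concerns uniqueness only, and is obtained by comparing
$v^{\delta,q}$ with vertical translates of $\chi\pm\ep(1+|x|^2)^{1/2}$.
\smallskip

We prove the following statement, which contains \cite[Theorem 2.1]{CS}.

\begin{thm}\label{thm:main}
Assume $({\bf H})$ and that there is a map $\bar H:\R^d\to\R$ such that, for each
$q\in\R^d$, $\delta v^{\delta,q}(0,\cdot)\to-\bar H(q)$ in probability as $\delta\to0$. If
$p$ is an extreme point of the convex hull of $\{q\in\R^d:\bar H(q)\leq\bar H(p)\}$, then
a corrector for $(p,\bar H(p))$ exists for $\P$-a.e.\ $\omega$.
\end{thm}

The continuity and coercivity of $\bar H$, which are assumed in \cite{CS}, are not needed.
The topology of $\Omega$ serves only to make $v^{\delta,p}$ measurable, since uniqueness
and stability imply that it is continuous in $\omega$.
\smallskip

The corrector is a locally uniform limit of $v^{\delta,p}-v^{\delta,p}(0)$ along a
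sequence which depends on $\omega$. As in \cite{CS}, it is not claimed to have stationary
increments.
\smallskip

We apply \eqref{eq:constant} to finitely many deterministic vectors $q$, and not to a
random one. Hence the dependence on $q$ of the exceptional sets in the hypothesis of the
theorem causes no difficulty.

\section{The Proof of Theorem~\ref{thm:main}}

Set $c:=\bar H(p)$ and $L:=C_{|p|+1}$, and choose $\delta_n\to0$ such that
$\delta_nv^{\delta_n,p}(0,\omega)\to-c$ a.s. Let $\Theta$ be the set of $L$-Lipschitz
functions on $\R^d$ which vanish at the origin. It is a compact metric space for locally
uniform convergence, and $\R^d$ acts continuously on it by
$T_x\theta:=\theta(x+\cdot)-\theta(x)$. Since $v^{\delta_n,p}$ is bounded and stationary,
the functions
\[
\theta_n^\omega:=v^{\delta_n,p}(\cdot,\omega)-v^{\delta_n,p}(0,\omega)\in\Theta
\]
satisfy, for all $x\in\R^d$,
\begin{equation}\label{eq:stat}
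\theta_n^{\tau_x\omega}=T_x\theta_n^\omega\quad\text{and}\quad\E[\theta_n^\omega(x)]=0.
\end{equation}

Let $X(\omega)$ be the set of cluster points of $(\theta_n^\omega)_n$. It is nonempty and
compact, and $X(\tau_x\omega)=T_xX(\omega)$. By the Lipschitz bound,
$\delta_nv^{\delta_n,p}(\cdot,\omega)\to-c$ locally uniformly a.s., so the stability of
viscosity solutions gives that
\begin{equation}\label{eq:solves}
\text{for a.e.\ $\omega$, every element of $X(\omega)$ solves \eqref{eq:cell}.}
\end{equation}

For $f\in C(\Theta)$, consider the bounded random variable
\[
f^*(\omega):=\max_{X(\omega)}f=\limsup_{n\to\infty}f(\theta_n^\omega).
\]
Let $\M$ be the set of $T$-invariant Borel probability measures $\nu$ on $\Theta$ such
that
\begin{equation}\label{eq:dom}
\int f\,d\nu\leq\E[f^*]\quad\text{for all }f\in C(\Theta).
\end{equation}
This set is convex and weakly compact. For $\nu\in\M$, the Lipschitz map
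$x\mapsto\int\theta(x)\,d\nu$ is additive, because $\theta(x+y)=\theta(x)+T_x\theta(y)$.
Hence there is a vector $s(\nu)\in\R^d$ such that
\[
\int\theta(x)\,d\nu(\theta)=s(\nu)\cdot x\quad\text{for all }x\in\R^d,
\]
and the map $s:\M\to\R^d$ is affine and continuous.

\begin{lem}\label{lem:zero}
There exists $\nu\in\M$ with $s(\nu)=0$.
\end{lem}

\begin{proof}
Let $\nu$ be a subsequential weak limit of the laws of the $\theta_n^\omega$. By
\eqref{eq:stat}, $\nu$ is invariant and $\int\theta(x)\,d\nu=0$. Fatou's lemma gives
$\int f\,d\nu\leq\limsup_n\E[f(\theta_n^\omega)]\leq\E[f^*]$.
\end{proof}

The ergodicity of $\P$ is used only in the next step.

\begin{lem}\label{lem:ergodic}
Every extreme point of $\M$ is ergodic.
\end{lem}

\begin{proof}
Let $\nu\in\M$ and let $I\subset\Theta$ be an invariant Borel set with $\nu(I)>0$. We
claim that $\nu(\cdot\,|\,I)\in\M$. This measure is invariant and, since we may add a
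constant to $f$, it suffices to check \eqref{eq:dom} when $\E[f^*]=0$. Set
\[
f_r(\theta):=\frac1{|B_r|}\int_{B_r}f(T_x\theta)\,dx\quad\text{and}\quad
F_r(\omega):=\frac1{|B_r|}\int_{B_r}f^*(\tau_x\omega)\,dx.
\]
Since $T_xX(\omega)=X(\tau_x\omega)$, we have $f_r\leq F_r(\omega)$ on $X(\omega)$. Using
the invariance of $\nu$ and $I$, and then \eqref{eq:dom} for the positive part
$f_r^+\in C(\Theta)$, we find
\[
\int_If\,d\nu=\int_If_r\,d\nu\leq\int f_r^+\,d\nu\leq\E[F_r^+].
\]
By the mean ergodic theorem, $F_r\to\E[f^*]=0$ in $L^1(\P)$ as $r\to\infty$. Thus
$\int_If\,d\nu\leq0$, which is the claim.

If $0<\nu(I)<1$, then $\nu$ is a proper convex combination of the distinct elements
$\nu(\cdot\,|\,I)$ and $\nu(\cdot\,|\,\Theta\setminus I)$ of $\M$, and so it is not
extreme.
\end{proof}

We now return from measures on $\Theta$ to the sets $X(\omega)$. The first half of the
following proof is the usual argument for functions with stationary ergodic increments.

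\begin{lem}\label{lem:slope}
If $\nu\in\M$ is ergodic, then, for a.e.\ $\omega$, there exists $\theta\in X(\omega)$
such that $\theta(x)=s(\nu)\cdot x+o(|x|)$ as $|x|\to\infty$.
\end{lem}

\begin{proof}
Fix $z\in\Q^d$. By Birkhoff's theorem for the map $T_z$, the averages
\[
\frac{\theta(kz)}k=\frac1k\sum_{j=0}^{k-1}T_{jz}\theta(z)
\]
converge $\nu$-a.e., as $k\to\infty$, to a limit with mean $s(\nu)\cdot z$. The limit is
invariant under every $T_x$, because $|T_x\theta(kz)-\theta(kz)|\leq2L|x|$, and so it is
$\nu$-a.e.\ constant. Therefore the Borel set
\[
G:=\{\theta\in\Theta:\ \theta(kz)/k\to s(\nu)\cdot z\ \text{ for all }z\in\Q^d\}
\]
has $\nu(G)=1$. For $\theta\in G$, the maps $\theta(k\,\cdot)/k$ are $L$-Lipschitz and
hence converge uniformly on the unit ball, which means that
$\theta(x)=s(\nu)\cdot x+o(|x|)$.
\smallskip

Let $K\subset\Theta$ be nonempty and compact. Applying \eqref{eq:dom} to
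$f=(1-m\operatorname{dist}(\cdot,K))^+$ and letting $m\to\infty$, we obtain, since
$X(\omega)$ is compact,
\[
\nu(K)\leq\P[X(\omega)\cap K\neq\emptyset].
\]
By inner regularity, there are compact sets $K\subset G$ with $\nu(K)$ arbitrarily close
to $1$. Hence $X(\omega)$ meets $G$ almost surely.
\end{proof}

The three lemmas yield the following fact, in which the extremality of $p$ plays no role.

\begin{cor}\label{cor:convex}
The vector $p$ is a convex combination of deterministic vectors $p_1,\dots,p_N$ such that,
for each $i$, a corrector for $(p_i,c)$ exists a.s.
\end{cor}

\begin{proof}
The set $s(\M)\subset\R^d$ is compact and convex, and contains $0$ by
Lemma~\ref{lem:zero}. Hence $0$ is a convex combination of extreme points $q_1,\dots,q_N$
of $s(\M)$. By the Krein-Milman theorem, the nonempty compact convex set
$\{\nu\in\M:s(\nu)=q_i\}$ has an extreme point $\nu_i$. Since $q_i$ is extreme in $s(\M)$,
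$\nu_i$ is extreme in $\M$, and it is ergodic by Lemma~\ref{lem:ergodic}.

Lemma~\ref{lem:slope} gives, for a.e.\ $\omega$, some $\theta\in X(\omega)$ such that
$\chi(x):=\theta(x)-q_i\cdot x$ is $o(|x|)$. By \eqref{eq:solves}, $\chi$ is a corrector
for $(p_i,c)$, where $p_i:=p+q_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p_1,\dots,p_N$ be as in Corollary~\ref{cor:convex}. By \eqref{eq:constant},
$\bar H(p_i)=c=\bar H(p)$ for every $i$. Thus $p$ is a convex combination of the points
$p_i$ of $\{\bar H\leq\bar H(p)\}$. Being an extreme point of the convex hull of this set,
$p$ equals one of the $p_i$, and so a corrector for $(p,\bar H(p))$ exists a.s.
\end{proof}

\end{document}
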